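\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{^{\intercal}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fw}{\mathsf{fw}}
\newcommand{\bw}{\mathsf{bw}}
\newcommand{\re}{\mathsf{reset}}
\newcommand{\garc}{\mathsf{arc}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\ghead}{\mathsf{head}}
\newcommand{\gtail}{\mathsf{tail}}
\newcommand{\push}{\mathsf{push}}

\title{\bf One-to-one reductions of Lemke graphs and PPAD graphs\\ to symmetric bimatrix games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemke's algorithm for a linear complementarity problem $LCP(q,M)$ of order $m$, with covering vector $d$, follows a path in a graph whose ends are the solutions and the secondary rays. Adler and Verma reduced the search for an end to a symmetric bimatrix game of order $m+2$. They require $d$ to be positive and nondegenerate with respect to $M$, and they account only for the symmetric equilibria of the game. We remove both limitations.

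First, for every covering vector, including those with zero entries, we give a closed formula for a game of order $m+1$ whose symmetric equilibria correspond one-to-one to the ends. This order is the least possible.

Second, and this is our main result, for every PPAD graph given by circuits of size $s$ we construct a symmetric game of order $O(s)$ whose \emph{entire} set of Nash equilibria corresponds one-to-one to the ends. Its payoff matrix is $I+S$ with $S$ skew-symmetric, so it is a zero-sum game with a bonus for matching the opponent, and it has no asymmetric equilibria. The order is optimal up to a constant factor. The result applies to all Lemke graphs, and it strengthens the recent parsimonious reduction of Ghosh, Goldberg and Hollender from End-of-Line to general bimatrix games.
\end{abstract}

\section{Introduction}

For $M\in\R^{m\times m}$ and $q\in\R^m$, the linear complementarity problem $LCP(q,M)$ asks for a vector $z$ with
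\[
z\ge0,\qquad q+Mz\ge0,\qquad z\T(q+Mz)=0 .
\]
Lemke's algorithm \cite{lemke} adds an artificial variable, whose column is a \emph{covering vector} $d$, and follows a path in a graph of degree at most two. Apart from the starting point, each end of this graph is a solution or a \emph{secondary ray}. For many classes of matrices a secondary ray cannot occur, or proves that there is no solution \cite{cps}. The graph then places the problem in Papadimitriou's class PPAD \cite{pap}.

Finding a Nash equilibrium of a bimatrix game is PPAD-complete \cite{dgp,cdt}, so all such problems reduce to games, though by a long route. Adler and Verma \cite{av} found a short one. They write down a symmetric game of order $m+2$ and match its equilibria with the ends of the Lemke graph. Their result has two limitations. It needs $d>0$, with $LCP(d,M)$ nondegenerate; perturbing $d$ restores this hypothesis but may change the graph. Also, the correspondence covers the \emph{symmetric} equilibria only. A symmetric game may have other equilibria, and a general algorithm for bimatrix games may return one of them.

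Several one-to-one reductions have appeared since. Mehta \cite{mehta} represents the fixed points of a piecewise linear circuit by the symmetric equilibria of a symmetric game. Kontogiannis, Panageas, Pollatos and Yan \cite{kppy} follow that route, keep track of indices, and pass to an imitation game. The work closest to ours is that of Ghosh, Goldberg and Hollender \cite{ggh}. Answering a question of Vazirani, they turn any PPAD graph into a general bimatrix game of polynomial size whose equilibria correspond one-to-one to the ends. Symmetrizing their game in the usual way destroys the correspondence. Indeed, if a game with positive payoff matrices $B_1,B_2$ has $N$ equilibria, then the symmetric game with matrix
$\left[\begin{smallmatrix}0&B_1\\ B_2\T&0\end{smallmatrix}\right]$
has at least $N^2$, one for each ordered pair.

Our first result (Theorems \ref{th:direct} and \ref{th:lower}) removes the hypothesis on $d$. For every covering vector $d\ge0$ we give an explicit game of order $m+1$ whose symmetric equilibria correspond one-to-one to the ends, and in which Lemke's path is a Lemke--Howson path. No smaller order works when $m\ge2$. This part is elementary.

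Our main result (Theorem \ref{th:main}) removes the restriction to symmetric equilibria as well, and it holds for all PPAD graphs. Given circuits of size $s$ for such a graph, we construct a skew-symmetric matrix $S$ of order $O(s)$ such that \emph{all} Nash equilibria of the symmetric game with payoff matrix $I+S$ correspond one-to-one to the ends. Compared with \cite{ggh}, the game is symmetric, it has no asymmetric equilibria, the sum of its two payoff matrices is $2I$, and its order is linear in $s$. The proof does not go through a discrete Brouwer problem and uses no earlier hardness result.

Sections \ref{sec:lcp}--\ref{sec:ppad} review Lemke graphs, symmetric games and PPAD graphs. Section \ref{sec:direct} contains the reduction of order $m+1$ and explains why reductions of its kind must create asymmetric equilibria. The main result is proved in three steps. Section \ref{sec:net} encodes a PPAD graph by a network of threshold elements. Section \ref{sec:skew} makes the symmetric part of the matrix of this network diagonal and positive. Section \ref{sec:game} converts the network into a game. Consequences and remarks follow in Sections \ref{sec:ext} and \ref{sec:rem}.

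We write $e$ for the all-ones vector, $e^i$ for the $i$th unit vector and $I$ for the identity matrix. The word \emph{bounded}, applied to a parameter of a construction, means bounded by an absolute constant.

\section{LCP and the Lemke graph}\label{sec:lcp}

We assume $q\not\ge0$, since otherwise $z=0$ is a solution. A \emph{covering vector} is any $d\ge0$ with $d_i>0$ whenever $q_i<0$. Let
\[
P=\{(z_0,z)\ge0 \mid w\ge 0\},\qquad\text{where } w=q+dz_0+Mz,
\]
and let $ELCP(d,q,M)$ be the set of points of $P$ with $z\T w=0$.

For Lemke's pivots to be well defined, $P$ must be nondegenerate: at each of its points, $(z_0,z,w)$ has at least $m$ positive entries. Like \cite{av}, we assume this throughout. It is arranged by the usual lexicographic perturbation of $q$, which leaves $d$ and $M$ unchanged. The points with exactly $m$ positive entries are then the vertices of $P$, and those with exactly $m+1$ are the interior points of edges. In particular, every solution of $LCP(q,M)$ gives a vertex with $z_0=0$.

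\medskip\noindent{\bf Definition}\quad
The nodes of the \emph{Lemke graph} are the vertices and edges of $P$ contained in $ELCP(d,q,M)$, and each edge is joined to its vertices. The nodes of degree one are the solutions and the unbounded edges. The unbounded edge on which $z=0$ is the \emph{primary ray}, and the others are the \emph{secondary rays}. An \emph{end} is a solution or a secondary ray. As in \cite{av}, $LLCP(d,q,M)$ is the problem of finding an end.

\section{Symmetric bimatrix games}\label{sec:games}

For a square matrix $B$, let $SG(B)$ be the game in which a player who uses the mixed strategy $x$ against $x'$ receives the payoff $x\T Bx'$. The \emph{order} of the game is that of $B$. A pair $(x,x')$ is a \emph{Nash equilibrium} if each strategy maximizes the payoff against the other. It is \emph{symmetric} if $x=x'$. Thus $x$ is a symmetric equilibrium if and only if, for some $\nu$,
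\begin{equation}\label{eq:sne}
x\ge0,\qquad e\T x=1,\qquad Bx\le\nu e,\qquad (Bx)_i=\nu\ \text{ whenever }x_i>0 .
\end{equation}
A symmetric equilibrium always exists \cite{nash}. The game is \emph{nondegenerate} if no strategy with support size $k$ has more than $k$ pure best responses.

Suppose that $Q(B)=\{u\ge0\mid Bu\le e\}$ is a polytope. The \emph{symmetric Lemke--Howson algorithm} with missing label $k$ starts at $u=0$ and follows the edges of $Q(B)$ on which $u_i(e-Bu)_i=0$ for all $i\ne k$; see \cite{svs}.

The following lemma is the familiar monotonicity argument.

\begin{lemma}\label{lem:pd}
Let $B=I+S$ with $S\T=-S$.
\begin{description}
\item[(i)] Every Nash equilibrium of $SG(B)$ is symmetric.
\item[(ii)] There is at most one equilibrium with a given support. It is obtained from its support by solving a nonsingular linear system.
\end{description}
\end{lemma}

\begin{proof}
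(i) At an equilibrium, $(x-x')\T Bx'\ge0$ and $(x'-x)\T Bx\ge0$. The sum of the left-hand sides is $-\|x-x'\|_2^2$.

(ii) For a given support, the equations in \eqref{eq:sne} form a square system in $x$ and $\nu$. A solution of the homogeneous system has $\|x\|_2^2=x\T Bx=\nu\, e\T x=0$. Hence $x=0$, and then $\nu=0$.
\end{proof}

\section{PPAD graphs}\label{sec:ppad}

\noindent{\bf Definition}\quad
A \emph{PPAD graph} $G$ is given by Boolean circuits $\mathrm{suc},\mathrm{pre}:\{\pm1\}^n\to\{\pm1\}^n$ and an \emph{initial node} $o$. There is an arc $u\to v$ if $u\ne v$, $\mathrm{suc}(u)=v$ and $\mathrm{pre}(v)=u$. The node $o$ has an outgoing arc and no incoming arc. An \emph{end} is a node other than $o$ that is incident to exactly one arc. It is a \emph{sink} if the arc enters it and a \emph{source} if the arc leaves it. The \emph{size} $s$ of $G$ is $n$ plus the number of gates, each of which has at most two inputs.

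\medskip
PPAD consists of the search problems that reduce in polynomial time to finding an end of a PPAD graph \cite{pap}.

For rational data, the Lemke graph is a PPAD graph of polynomial size. Each node is encoded by the set of variables that are positive on it, and all other strings are isolated. The paths are oriented by Todd's rule \cite{todd}, and the primary ray is the initial node. The two meanings of ``end'' then agree.

\section{Reducing $LLCP(d,q,M)$ to a symmetric game of order $m+1$}\label{sec:direct}

Let $\beta$ exceed $z_0+e\T z$ at every vertex of $P$. If the data are integers of absolute value at most $U$, Cramer's rule shows that $\beta=m(mU)^m+1$ will do. The point $(\beta,0)$ is interior to the primary ray, so it has $m+1$ positive entries. That is, $q+\beta d>0$. Define
\begin{equation}\label{eq:B}
D=\diag(d+q/\beta),\qquad
B=\begin{bmatrix}1&e\T\\ D^{-1}d&\ D^{-1}(de\T-M)\end{bmatrix},
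\end{equation}
with rows and columns numbered $0,\dots,m$.

\begin{theorem}\label{th:direct}
Let $d$ be any covering vector.
\begin{description}
\item[(i)] The symmetric equilibria of $SG(B)$ correspond one-to-one to the ends of the Lemke graph. For a symmetric equilibrium $x$ with payoff $\nu$, set
\[
z_0=\beta\Bigl(1-\frac1\nu\Bigr),\qquad z=\frac\beta\nu\,(x_1,\dots,x_m)\T .
\]
If $x_0>0$, the corresponding end is the solution $z$. If $x_0=0$, it is the secondary ray through $(z_0,z)$.
\item[(ii)] The game is nondegenerate. The symmetric Lemke--Howson path with missing label $0$ is an affine image of Lemke's path, with its rays cut off at $z_0+e\T z=\beta$.
\end{description}
\end{theorem}

\begin{proof}
Put $w_0=\beta-z_0-e\T z$ and $u=(w_0,z)/\beta$. The map $(z_0,z)\mapsto u$ is an affine bijection of $\R^{m+1}$ that sends $(\beta,0)$ to $0$. Since $e\T u=1-z_0/\beta$, we have
\begin{equation}\label{eq:slack}
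(e-Bu)_0=\frac{z_0}{\beta},\qquad
(e-Bu)_i=1-\frac{d_i(\beta-z_0)-(Mz)_i}{q_i+\beta d_i}=\frac{w_i}{q_i+\beta d_i}\quad(i\ge1).
\end{equation}
So the map takes $P_\beta=P\cap\{w_0\ge0\}$ onto $Q(B)$.

(i) Row $0$ of $B$ shows that $\nu\ge1$ in \eqref{eq:sne}. Hence $x\mapsto u=x/\nu$ is a bijection from the symmetric equilibria to the nonzero $u\in Q(B)$ with $u\T(e-Bu)=0$. Its inverse is $u\mapsto u/e\T u$. By \eqref{eq:slack}, these $u$ are the images of the points of $P_\beta$, other than $(\beta,0)$, with $z\T w=0$ and $z_0w_0=0$.

Such points with $z_0=0$ are solutions. Conversely, every solution is a vertex of $P$, so it lies in $P_\beta$ and has $w_0>0$.

Such a point with $w_0=0$ is not a vertex of $P$, and $(z_0,z,w)$ has at most $m+1$ positive entries. It is therefore interior to a unique edge of $P$, which lies in $ELCP(d,q,M)$. This edge is unbounded, because $w_0>0$ on every bounded edge. Conversely, along an unbounded edge $w_0$ decreases strictly from a positive value to $-\infty$, so it vanishes exactly once. On the primary ray this happens at the excluded point $(\beta,0)$.

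(ii) At every point of $P_\beta$, at least $m+1$ of the $2m+2$ entries of $(z_0,z,w_0,w)$ are positive. This is clear if $w_0>0$, and if $w_0=0$ the point is not a vertex of $P$. So at most $m+1$ inequalities of $Q(B)$ are tight at any point. Applying this to $x/\max_i(Bx)_i$, for a mixed strategy $x$, gives nondegeneracy. Finally, by \eqref{eq:slack}, the conditions $u_i(e-Bu)_i=0$ for $i\ge1$ are the conditions $z_iw_i=0$.
\end{proof}

\noindent{\bf Remark}\quad
The bounding constraint is classical. It is attributed to Todd in \cite[Section 7]{av}, where it is set aside because it produces a useless equilibrium. We move that point to the origin of $Q(B)$, where it represents no strategy. Making a completely labelled vertex the origin is also a known device \cite{vs}.

\begin{theorem}\label{th:lower}
For each $m\ge2$ there is an instance with $d=e$ and $2^{m+1}-3$ ends. Its ends cannot correspond one-to-one to the symmetric equilibria of a game of order at most $m$.
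\end{theorem}

\begin{proof}
Take
\[
w_1=-1+z_0-z_1+2\sum_{i\ge2}z_i,\qquad w_i=1+z_0-z_i\quad(i\ge2).
\]
Each pair $z_i,w_i$ with $i\ge2$ has a positive entry. If there were only $m-1$ positive entries in all, then $z_0=z_1=w_1=0$ and $z_i\in\{0,1\}$ for $i\ge2$. This contradicts the first equation by parity, so $P$ is nondegenerate.

A point of $ELCP(e,q,M)$ has $z_i=1+z_0$ on some $T\subseteq\{2,\dots,m\}$, and $z_i=0$ for the other $i\ge2$. Then $z_1+w_1=(2|T|+1)z_0+2|T|-1$. Choosing $z_1=0$ or $w_1=0$ gives $2^m$ rays in all, one of them primary. The $2^m-2$ rays with $T\ne\emptyset$ start at distinct solutions, and the other two contain no solution. This makes $2^{m+1}-3$ ends.

The symmetric equilibria with a given support form a convex set. So a game of order at most $m$ has either infinitely many, or at most $2^m-1<2^{m+1}-3$.
\end{proof}

The game \eqref{eq:B} may have asymmetric equilibria. For $q=-1$, $d=M=1$ and $\beta=2$, its matrix is
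$\left[\begin{smallmatrix}1&1\\2&0\end{smallmatrix}\right]$, which has two. A better formula of the same kind would not help.

\begin{proposition}\label{prop:obst}
Let $m=2$ and $d=e$. Suppose that a reduction assigns to each instance a nondegenerate symmetric game, of any order, whose symmetric equilibria correspond one-to-one to the ends. Suppose also that the support size of the equilibrium assigned to a solution $z$ depends only on the support of $z$. Then one of these games has an asymmetric equilibrium.
\end{proposition}

\begin{proof}
We use Shapley's theorem \cite{shapley}. In a nondegenerate bimatrix game with positive payoffs, give an equilibrium with supports of size $k$ the index $(-1)^{k+1}\sgn(\delta_1\delta_2)$, where $\delta_1,\delta_2$ are the determinants of the two payoff matrices restricted to the supports. Then the indices sum to $1$. At a symmetric equilibrium of a symmetric game $\delta_1=\delta_2$, so the index is $(-1)^{k+1}$.

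Suppose that all equilibria of all the games are symmetric. A nonnegative matrix with positive diagonal is strictly copositive, so it gives no secondary rays \cite{cps}. For $M=I$ and $q=(-1,1)$, $(1,-1)$, $(-1,-2)$, the only end is a solution with support $\{1\}$, $\{2\}$, $\{1,2\}$ respectively. So each of these supports receives index $+1$. For
$M=\left[\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right]$ and $q=(-2,-3)$, the ends are the solutions $(2,0)$, $(0,3)$ and $(4/3,1/3)$. Their indices would sum to $3$.
\end{proof}

This suggests that the parity of the support should record the orientation of the end. The construction in the next three sections achieves this.

\section{Reducing a PPAD graph to a network}\label{sec:net}

\noindent{\bf Definition}\quad
A \emph{network} with $K$ variables is a map $F(\xi)=A\xi+b$ on $[-1,1]^K$, where $A$ and $b$ are integral. We call $F_i(\xi)$ the \emph{force} on $\xi_i$. The \emph{norm} of the network is the largest $\ell_1$-norm of a row of $[A\ b]$ or a column of $A$. A point $\xi$ is a \emph{rest point} if, for all $i$,
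\begin{equation}\label{eq:rest}
F_i(\xi)>\tfrac12\ \Rightarrow\ \xi_i=1,\qquad F_i(\xi)<-\tfrac12\ \Rightarrow\ \xi_i=-1 .
\end{equation}
The network \emph{represents} $G$ if there are distinct points $\xi^v$, one for each end $v$ of $G$, with the following properties.
\begin{description}
\item[(R1)] $\xi^v_i\in\{\pm1\}$ and $\xi_i^vF_i(\xi^v)\ge1$ for all $i$, except that $\xi^v_1=F_1(\xi^v)=0$ when $v$ is a source.
\item[(R2)] Every rest point is either $\xi^v$ for a sink $v$, or $\xi^v+te^1$ for a source $v$ and some $|t|<1$.
\end{description}

Our network has a position $y$ and a mode $h=\xi_1$. In mode $h=1$ the position is pushed forward along the arcs, so it can rest only at a sink. In mode $h=0$ it is pushed backward, so it can rest only at the start of a path. A position away from all arcs drives the mode to $-1$. That mode sends the position to $o$, which in turn drives the mode to $1$.

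\paragraph{Subdividing the arcs.}
Let $J$ be a set of $2n+2$ coordinates, consisting of two registers of length $n$ and two control coordinates. Replace each arc $u\to v$ of $G$ by four arcs in $\{\pm1\}^J$, of \emph{types} 1 to 4:
\[
(u,u,-,-)\xrightarrow{\,1\,}(u,v,+,-)\xrightarrow{\,2\,}(u,v,+,+)\xrightarrow{\,3\,}(v,v,-,+)\xrightarrow{\,4\,}(v,v,-,-).
\]
We identify a node $v$ of $G$ with $(v,v,-,-)$. The three inner nodes belong to no other arc of $G$. So the new graph has the same sinks, sources and initial node, and it has no cycle of length two. In the rest of this section, arcs are those of the new graph unless stated otherwise.

Each type has a \emph{block} $J_k\subseteq J$:
\begin{itemize}
\item $J_1$ is the second register together with the first control coordinate;
\item $J_3$ is the first register together with the first control coordinate;
\item $J_2=J_4$ consists of the second control coordinate.
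\end{itemize}
The head and tail of an arc agree outside its block. These common coordinates, together with the type, determine the arc.

We say that $y\in[-1,1]^J$ is \emph{near} a sign vector $v$ on $J'\subseteq J$ if $v_jy_j\ge\frac14$ for all $j\in J'$. An arc is \emph{visible} from $y$ if $y$ is near its head on the complement of its block.

\begin{lemma}\label{lem:vis}
At most two arcs are visible from $y$. If there are two, their blocks are disjoint, the head of one (the \emph{earlier}) is the tail of the other (the \emph{later}), and $y$ is near this common node on all of $J$. In particular, if $y$ is near $o$ or near an end on $J$, then the arc at that node is the only visible arc.
\end{lemma}

\begin{proof}
On a given set, $y$ is near at most one sign vector. So at most one arc of each type is visible. Types 1 and 3 exclude each other through the second control coordinate, and types 2 and 4 through the first.

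Visible arcs of types 1 and 2 come from the same arc $u\to v$ of $G$, because both read $u$ from the first register. The same holds for types 2 and 3, and for types 3 and 4, which read $v$ from the second register. For types 4 and 1, the first register gives the head of one arc of $G$ and the tail of the other. In all four cases the arcs are consecutive and their blocks are disjoint. Every coordinate thus lies outside one of the two blocks, so $y$ is near the common node on $J$.
\end{proof}

\paragraph{Gates.}
All variables other than $h$ and the $y_j$ are called \emph{gates}. A gate is \emph{on} if its value is $1$, \emph{off} if its value is $-1$, and \emph{active} if it is not off. The statements about gates below hold at every point where \eqref{eq:rest} holds for the gates.

For $j\in J$ and $\sigma=\pm1$, the \emph{literal} $\ell_{j\sigma}$ has force $2\sigma y_j-1$. It is active only if $\sigma y_j\ge\frac14$, and it is on if $y_j=\sigma$. Given gates $g,g'$, the gate $g\wedge g'$ has force $g+g'-1$. It is active only if both inputs are active, and it is on if both are on. The gate $g\vee g'$ has force $g+g'+1$. It is active only if some input is active, and it is on if some input is on.

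Let a circuit decide a subset $X$ of $\{\pm1\}^{J'}$. By De Morgan's laws we rewrite it, at a constant factor in size, as a circuit of $\wedge$ and $\vee$ gates over the literals. The conjunction of its output with $\bigwedge_{j\in J'}(\ell_{j,1}\vee\ell_{j,-1})$ is called the \emph{test} for $X$. It has two properties:
\begin{equation}\label{eq:test}
\begin{aligned}
&\text{if the test is active, then $y$ is near some $v\in X$ on $J'$;}\\
&\text{if $y$ equals some $v\in X$ on $J'$, then the test is on.}
\end{aligned}
\end{equation}
For the first, exactly one literal of each $j\in J'$ is active. These literals define $v$, and by induction every active gate of the circuit is true at $v$. For the second, by induction every gate that is true at $v$ is on.

\paragraph{The network.}
We use the following gates.
\begin{itemize}
\item $\init$ is the test for $\{o\}$ on $J$.
\item $\garc$ is the disjunction, over $k$, of the tests that the coordinates outside $J_k$ are those of an arc of type $k$.
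\item $\ghead_{j\sigma}$ is the disjunction, over the $k$ with $j\in J_k$, of the tests that the coordinates outside $J_k$ are those of an arc of type $k$ whose head has $j$th coordinate $\sigma$. The gate $\gtail_{j\sigma}$ is defined in the same way from the tail.
\item $\fw$, $\bw$ and $\re$ have the forces $4h-3$, $\ 1-4h$ and $-1-2h$ respectively.
\item $\push_{j\sigma}=(\fw\wedge\ghead_{j\sigma})\vee(\bw\wedge\gtail_{j\sigma})$.
\end{itemize}
The remaining forces are
\begin{align}
\text{on }y_j:&\qquad 4y_j+3(\push_{j,1}-\push_{j,-1})+6(1+\re)\,o_j,\label{eq:fy}\\
\text{on }h:&\qquad 15h+8\,\garc+8\,\init .\label{eq:fh}
\end{align}

For each type, one circuit of size $O(s)$ recognizes the arcs and computes their heads and tails. All tests of that type share this circuit and the conjunction over $J\setminus J_k$. So there are $O(s)$ gates. By inserting trees of copies $g\wedge g$, we make each gate occur in a bounded number of forces, and the number of gates remains $O(s)$.

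\begin{theorem}\label{th:net}
This network has $O(s)$ variables, bounded norm and $A_{11}=15$, and it represents $G$. Each of $v$ and $\xi^v$ can be computed from the other in polynomial time.
\end{theorem}

\begin{proof}
The bounds are clear from the construction. For an end $v$, define $\xi^v$ as follows. Put $y=v$, with $h=1$ for a sink and $h=0$ for a source. Then give each gate, in topological order, the sign of its force, which is an odd integer. This proves the last assertion and gives (R1) for the gates.

Wherever \eqref{eq:rest} holds for the gates, we have the following two facts. The second comes from \eqref{eq:test}.
\begin{description}
\item[(a)] $\fw$ is active only if $h\ge\frac58$, and it is on if $h=1$. Next, $\bw$ is active only if $h\le\frac38$, and it is on if $h<\frac18$. Finally, $\re$ is active only if $h\le-\frac14$, and it is on if $h=-1$.
\item[(b)] If $\push_{j\sigma}$ is active, there is a visible arc with $j$ in its block such that either $\fw$ is active and its head has $j$th coordinate $\sigma$, or $\bw$ is active and its tail has $j$th coordinate $\sigma$.
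\end{description}
At $\xi^v$ the only visible arc is the arc at $v$. By (a) and (b), every $\push_{j,-y_j}$ is off. Also $\re$ and $\init$ are off and $\garc$ is on. So $y_j$ times \eqref{eq:fy} is at least $4$, and \eqref{eq:fh} equals $15h$. This completes (R1).

Now consider any rest point. From \eqref{eq:fy} and \eqref{eq:fh} we get two more facts.
\begin{description}
\item[(c)] Suppose that $\push_{j,-\sigma}$ is off, and that $\re$ is off or $o_j=\sigma$. If $\sigma y_j\ge\frac14$, or if $\push_{j\sigma}$ is on, then $y_j=\sigma$. Indeed, $\sigma$ times \eqref{eq:fy} is then at least $1$.
\item[(d)] If $\re$ is on, then $y=o$, because $o_j$ times \eqref{eq:fy} is at least $2$. If $y=o$, then $\garc$ and $\init$ are on, so $h=1$. With (a), these two statements show that $h\ne-1$.
\end{description}

\emph{Step 1: $\re$ is off.} Suppose that it is active. Then $h\le-\frac14$ and $\fw$ is off. If $\init$ were off, \eqref{eq:fh} would be at most $15h<-\frac12$, giving $h=-1$. So $\init$ is active and $y$ is near $o$ on $J$. By Lemma \ref{lem:vis}, the only visible arc is the one with tail $o$. By (b), every $\push_{j,-o_j}$ is off, and (c) gives $y=o$. Then $h=1$ by (d), a contradiction.

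\emph{Step 2: $y$ agrees exactly with some arc outside its block.} If no arc were visible, $\garc$ and $\init$ would be off, and \eqref{eq:fh} would give $h=-1$. So some arc is visible. If there is only one, call it $\alpha$. If there are two, let $\alpha$ be the later one when $\bw$ is off. Let it be the earlier one when $\bw$ is active, in which case $\fw$ is off.

Let $j$ lie outside the block of $\alpha$, and let $\sigma$ be the common $j$th coordinate of the head and tail of $\alpha$. By (b), an active push on $y_j$ must come from the other visible arc. By the choice of $\alpha$, it points to the common node of the two arcs, whose $j$th coordinate is $\sigma$. So $\push_{j,-\sigma}$ is off, and $y_j=\sigma$ by (c).

By \eqref{eq:test}, $\garc$ is now on. So are the gates $\ghead_{j\sigma}$ and $\gtail_{j\sigma}$ that describe $\alpha$ on its block.

\emph{Step 3: $y$ is an end.} Since $\garc$ is on, \eqref{eq:fh} is at least $15h$.

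Suppose that $h>\frac1{30}$. Then $h=1$, so $\fw$ is on and $\bw$ is off. Let $j$ lie in the block of $\alpha$, and let $\sigma$ be the $j$th coordinate of its head. Then $\push_{j\sigma}$ is on. No other visible arc has $j$ in its block, so $\push_{j,-\sigma}$ is off. By (c), $y$ is the head of $\alpha$. An arc leaving $y$ would be visible and later than $\alpha$, contrary to the choice of $\alpha$. Hence $y$ is a sink.

Suppose that $h\le\frac1{30}$. Then $\bw$ is on and $\fw$ is off. The same argument shows that $y$ is the tail of $\alpha$ and has no incoming arc. By (d), $y\ne o$ and $|h|<1$. Hence $y$ is a source.

In both cases, with $v=y$, the literals and the gates $\fw$, $\bw$ and $\re$ have the same values as in $\xi^v$. By induction in topological order, so do all the other gates. This proves (R2).
\end{proof}

\noindent{\bf Remark}\quad
Fields that follow an embedded path go back to Hirsch, Papadimitriou and Vavasis \cite{hpv}. Rubinstein \cite{rub} uses two registers with control coordinates. Gates that tolerate undetermined inputs are those of Pure-Circuit \cite{pure}. The strictness in (R1) plays the role that avoiding truncation points plays in \cite{ggh}.

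\section{Handling the symmetric part of the network}\label{sec:skew}

We call a network \emph{normal} if its matrix is $\diag(\pi_1^2,\dots,\pi_K^2)+W$, where the $\pi_i$ are positive integers and $W$ is skew-symmetric.

To reach this form, we write the symmetric part of $A$ as a positive diagonal matrix minus a sum of terms $\frac12gg\T$. In each term we replace the linear form $g\T\xi$ by a staircase function of it, which new variables can compute through skew-symmetric couplings. The staircases could create new rest points where $\xi_1$ is fractional. To prevent this, only two of them will involve $\xi_1$.

\begin{theorem}\label{th:skew}
$G$ is represented by a normal network with $O(s)$ variables and bounded norm. The network, and the correspondence between the ends and their points, are computable in polynomial time.
\end{theorem}

\begin{proof}
Let $F(\xi)=A\xi+b$ be the network of Theorem \ref{th:net}. For a positive integer $a$, put
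\[
\Delta=\diag(4,a,\dots,a),\qquad N=2\Delta^2-A-A\T .
\]
Then $N_{11}=2$. Let $g_1=e^1$ and $g_2=(1,N_{21},\dots,N_{K1})\T$. The matrix $N-g_1g_1\T-g_2g_2\T$ is integral and symmetric, and its first row and column vanish. Its off-diagonal entries do not depend on $a$ and have bounded absolute row sums. So a bounded $a$ makes it diagonally dominant with nonnegative diagonal. It is then a sum, with repetitions, of matrices $gg\T$ with $g=e^i$ or $g=e^i\pm e^j$, where $i,j\ne1$ and $i\neq j$. Altogether,
\begin{equation}\label{eq:dec}
N=\sum_r g_rg_r\T,\qquad \sum_r|g_{ri}|\le\sum_r g_{ri}^2=N_{ii}.
\end{equation}
The $g_r$ are nonzero integer vectors of bounded $\ell_1$-norm, and $g_{r1}\in\{0,1\}$. Their number is at most the trace of $N$, which is $O(s)$.

Let $\rho=4\max_iN_{ii}$. For each $r$ and each odd integer $k$ with $|k|<\rho\|g_r\|_1$, add a variable $\eta_{rk}$. Write $t_r=\rho\,g_r\T\xi$, and define the new forces on $\xi$ and on $\eta_{rk}$ by
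\begin{align*}
\hat F_\xi&=4\rho^2\Bigl(\Delta^2\xi+\tfrac12(A-A\T)\xi+b\Bigr)-2\rho\sum_{r,k}\eta_{rk}\,g_r,\\
\hat F_{rk}&=\eta_{rk}+2(t_r-k).
\end{align*}
This network is normal, with $\pi_i=2\rho\Delta_{ii}$ for the old variables and $\pi_i=1$ for the new ones. It has $O(s)$ variables and bounded norm. Since $A=\Delta^2+\frac12(A-A\T)-\frac12N$, equation \eqref{eq:dec} gives
\begin{equation}\label{eq:err}
\hat F_\xi=4\rho^2F(\xi)+2\rho\sum_r\varepsilon_rg_r,\qquad\text{where }\ \varepsilon_r=t_r-\sum_k\eta_{rk}.
\end{equation}

\emph{Property (R1).} At $\xi^v$ each $t_r$ is an even integer. Put $\eta^v_{rk}=\sgn(t_r-k)$. Counting the odd $k$ on either side of $t_r$ gives $\sum_k\eta^v_{rk}=t_r$. So at $(\xi^v,\eta^v)$ we have $\hat F_\xi=4\rho^2F(\xi^v)$ and $\eta^v_{rk}\hat F_{rk}\ge3$, and (R1) follows.

\emph{Property (R2).} Let $(\xi,\eta)$ be a rest point of $\hat F$. Then
\begin{equation}\label{eq:stair}
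\eta_{rk}=\sgn(t_r-k)\qquad\text{whenever }|t_r-k|>\tfrac34 .
\end{equation}
For each $r$, choose an index $k_0$ with $|t_r-k_0|\le1$. All other indices $k$ satisfy $|t_r-k|\ge1$, so by \eqref{eq:stair} their variables sum to $k_0$. Thus $|\varepsilon_r|\le2$. By \eqref{eq:dec} and \eqref{eq:err}, each old variable satisfies
\begin{equation}\label{eq:close}
|\hat F_i-4\rho^2F_i(\xi)|\le4\rho N_{ii}\le\rho^2 .
\end{equation}
If $|F_i(\xi)|>\frac12$, then $\hat F_i$ has the same sign and $|\hat F_i|>\rho^2$. Hence $\xi$ is a rest point of $F$.

If $\xi=\xi^v$ for a sink $v$, then $\eta=\eta^v$ by \eqref{eq:stair}. Otherwise $\xi=\xi^v+te^1$ for a source $v$, with $|t|<1$. Then $F_1(\xi)=15t$ and $|\hat F_1|\le\frac12$. The first inequality of \eqref{eq:close}, with $N_{11}=2$, gives
\[
60\rho^2|t|\le8\rho+\tfrac12,\qquad\text{so}\qquad \rho|t|<\tfrac14 .
\]
Each $t_r$ therefore differs by less than $\frac14$ from its value at $\xi^v$, which is an even integer. Again $\eta=\eta^v$ by \eqref{eq:stair}.
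\end{proof}

\section{Reducing a PPAD graph to a game without asymmetric equilibria}\label{sec:game}

From now on $F(\xi)=(\diag(\pi_i^2)+W)\xi+b$ denotes the normal network of Theorem \ref{th:skew}, and $K$ is its number of variables. We may take $K$ odd: if necessary, add a variable $\xi_i$ with force $\xi_i+2$, which equals $1$ at every rest point. Put
\[
c=\max_i\Bigl(2\pi_i^2+\sum_j|W_{ij}|+2|b_i|\Bigr),\qquad \Lambda=2Kc^4 .
\]
Let $R$ be the skew-symmetric matrix with $(R\mu)_i=\mu_{i+1}-\mu_{i-1}$, where indices are taken modulo $K$.

The game has a \emph{pair} of pure strategies $(i,1)$ and $(i,-1)$ for each variable. Its payoff matrix is $B=I+S$, where
\begin{equation}\label{eq:S}
S_{(i,\sigma),(j,\tau)}=\frac{\sigma\tau W_{ij}+\delta_{ij}\,b_i(\sigma-\tau)+\Lambda R_{ij}}{2\pi_i\pi_j}
\end{equation}
and $\delta_{ij}$ is the Kronecker symbol. The matrix $S$ is skew-symmetric. The term $\Lambda R$ is a high-stakes game of rock--paper--scissors on an odd cycle. It spreads the probability over the pairs, as generalized matching pennies does in \cite{dgp,cdt}.

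For a nonzero vector $x\ge0$, put
\[
\mu_i=\frac{x_{i,1}+x_{i,-1}}{\pi_i},\qquad \zeta_i=\frac{x_{i,1}-x_{i,-1}}{\pi_i},\qquad
\Phi_i=\pi_i^2\zeta_i+(W\zeta)_i+b_i\mu_i .
\]
Substituting in \eqref{eq:S} gives
\begin{equation}\label{eq:pay}
2\pi_i\,(Bx)_{i,\sigma}=\sigma\Phi_i+\pi_i^2\mu_i-b_i\zeta_i+\Lambda(R\mu)_i .
\end{equation}
So the sign of $\Phi_i$ tells which strategy of pair $i$ has the larger payoff. Best responses do not depend on the scale of $x$, and we scale $x$ so that $\max_i\mu_i=1$.

We call $x$ \emph{balanced} if, for some $\nu$, every pair contains a strategy with payoff at most $\nu$, and every pair with $\mu_i>0$ contains one with payoff equal to $\nu$.

\begin{lemma}\label{lem:bal}
If $x$ is balanced, then all $\mu_i$ are positive. Moreover, the point $\xi\in[-1,1]^K$ with $\xi_i=\zeta_i/\mu_i$ satisfies $|\Phi_i-F_i(\xi)|\le\frac1{2c}$ for all $i$.
\end{lemma}

\begin{proof}
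Since $|\zeta_j|\le\mu_j\le1$, the right-hand side of \eqref{eq:pay} differs from $\Lambda(R\mu)_i$ by at most $c$. Hence $2\pi_i\nu\le\Lambda(R\mu)_i+c$ whenever $\mu_i>0$. Multiply by $\mu_i$ and sum over $i$. As $\mu\T R\mu=0$ and $\pi_i\ge1$, we obtain $2\nu\le c$. Therefore, for every $i$,
\[
\Lambda(\mu_{i+1}-\mu_{i-1})\le2\pi_i\nu+c\le(\pi_i+1)c\le c^2 .
\]
Since $K$ is odd, at most $K$ forward steps of length two lead from any $i$ to an index at which $\mu$ equals $1$. So
\[
1-\mu_i\le\frac{Kc^2}{\Lambda}=\frac1{2c^2}.
\]
Thus $\mu_i>0$ and $|\zeta_i-\xi_i|\le\frac1{2c^2}$. The bound on $\Phi_i-F_i(\xi)$ now follows from the definition of $c$.
\end{proof}

\begin{theorem}\label{th:main}
Given a PPAD graph $G$ of size $s$, one can construct in polynomial time a rational skew-symmetric matrix $S$ with the following properties.
\begin{description}
\item[(i)] $S$ has order $O(s)$ and a bounded number of nonzero entries in each row. The entries have absolute value $O(s)$ and bounded denominators.
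\item[(ii)] All Nash equilibria of $SG(I+S)$ are symmetric, and they correspond one-to-one to the ends of $G$. The correspondence is computable in polynomial time in both directions.
\item[(iii)] At each equilibrium, every unused strategy is strictly worse than the used ones. The support has odd size for a sink and even size for a source.
\end{description}
The order $O(s)$ cannot be replaced by $o(s)$, even if arbitrary bimatrix games are allowed and only a one-to-one correspondence is required.
\end{theorem}

\begin{proof}
Take $S$ from \eqref{eq:S}. Part (i) holds because $K=O(s)$, the network is integral, and $c$ is bounded. By Lemma \ref{lem:pd}, all equilibria are symmetric.

For an end $v$, let
\[
T_v=\{(i,\sigma)\mid\sigma\xi^v_i\ge0\}.
\]
These sets are distinct, and each of them meets every pair. The size of $T_v$ is $K$ for a sink and $K+1$ for a source. In view of Lemma \ref{lem:pd}(ii), parts (ii) and (iii) follow from the next two claims.

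\emph{Every equilibrium has support $T_v$ for some end $v$.} An equilibrium $x$ is balanced, so Lemma \ref{lem:bal} gives a point $\xi$. If $\sigma F_i(\xi)>\frac12$, then $\sigma\Phi_i>0$. In that case $(i,-\sigma)$ is not a best response, so it is unused and $\xi_i=\sigma$. Thus $\xi$ is a rest point. All $\mu_i$ are positive, so the support of $x$ is $\{(i,\sigma)\mid\sigma\xi_i>-1\}$. By (R2), this is one of the sets $T_v$.

\emph{Every $T_v$ is the support of an equilibrium at which the unused strategies are strictly worse.} Form an auxiliary symmetric game from the principal submatrix of $B$ on $T_v$. If $v$ is a source, interchange the rows $(1,1)$ and $(1,-1)$ of this submatrix, leaving the columns in place. Let $x$ be a symmetric equilibrium of the auxiliary game, extended by zeros and scaled as above, and let $\nu$ be the payoff of its best responses there.

The interchange stays within a pair, so $x$ is balanced for $B$. By Lemma \ref{lem:bal}, all $\mu_i$ are positive. Hence $\xi=\xi^v+te^1$ for some $t\in[-1,1]$, with $t=0$ if $v$ is a sink.

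Suppose that $v$ is a source. Then $F_1(\xi)=\pi_1^2t$ by (R1). If $t=\pm1$, then $(1,t)$ is used and $t\Phi_1>0$. After the interchange, $(1,t)$ is strictly worse than $(1,-t)$, a contradiction. So both strategies of pair 1 are used, and both have payoff $\nu$. It follows that $\Phi_1=0$, and $|t|\le\frac1{2c}$ by Lemma \ref{lem:bal}.

In either case, $x$ has support $T_v$, and every strategy in $T_v$ has payoff $\nu$ in $SG(B)$. For each $i$ with $\xi^v_i\ne0$, property (R1) and Lemma \ref{lem:bal} give
\[
\xi^v_i\Phi_i\ \ge\ 1-c\,|t|-\frac1{2c}\ >\ 0 .
\]
So every strategy outside $T_v$ is strictly worse than its partner in $T_v$. Hence $x$, normalized, is the required equilibrium of $SG(B)$.

For the last assertion, consider the graph on $\{\pm1\}^n$ with the arcs $(-1,u)\to(1,u)$. It has size $O(n)$ and $2^n-1$ ends. In a bimatrix game, the equilibria with a given pair of supports form a convex set. So a game with exactly $2^n-1$ equilibria has at least $n$ pure strategies in total.
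\end{proof}

\section{Consequences}\label{sec:ext}

\begin{corollary}\label{cor}
\leavevmode
\begin{description}
\item[(i)] For rational $q,M$ and any rational covering vector $d$, one can construct in polynomial time a symmetric game whose entire set of Nash equilibria corresponds one-to-one to the solutions and secondary rays.
\item[(ii)] Every nondegenerate rational bimatrix game can be turned in polynomial time into a symmetric game without asymmetric equilibria, such that the Nash equilibria of the two games correspond one-to-one.
\item[(iii)] Finding a Nash equilibrium of $SG(I+S)$, for a given skew-symmetric $S$, is PPAD-complete. So is solving $LCP(-e,M)$ for positive matrices $M$ whose symmetric part has the form $\kappa ee\T-I$.
\end{description}
In (i) and (ii), the correspondence is computable in polynomial time in both directions.
\end{corollary}

\begin{proof}
(i) Apply Theorem \ref{th:main} to the Lemke graph, encoded as in Section \ref{sec:ppad}.

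(ii) For a fixed missing label, the oriented Lemke--Howson paths form a PPAD graph of polynomial size whose ends are the equilibria \cite{shapley,pap}. Apply Theorem \ref{th:main} to this graph.

(iii) For games, membership is in \cite{pap} and hardness is Theorem \ref{th:main}. Let $\kappa$ be such that $M=\kappa ee\T-I-S$ is positive. By \eqref{eq:sne}, the map $z\mapsto z/e\T z$ is a bijection from the solutions of $LCP(-e,M)$ to the equilibria of $SG(I+S)$. So the two problems reduce to each other.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\begin{enumerate}
\item Suppose that $LCP(q,M)$ is Lemke($d$) PPAD-verified in the sense of \cite{av}: each secondary ray yields, in polynomial time, a certificate that there is no solution. Then any symmetric equilibrium of \eqref{eq:B} resolves the problem, and so does any Nash equilibrium of the game in Corollary \ref{cor}(i). Neither reduction changes $d$.

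\item If the game need not be symmetric, order $m+1$ suffices for all Nash equilibria. Use the imitation game \cite{mt} with payoff matrices $B$, from \eqref{eq:B}, and $I$. In each of its equilibria the second player uses a symmetric equilibrium of $SG(B)$. By nondegeneracy, the first player then mixes uniformly over the same support.

\item The sign of the bonus matters. With a penalty for matching, the payoff matrix is $-I+S$. A symmetric equilibrium then solves an LCP with the positive definite matrix $\kappa ee\T+I-S$, and convex quadratic programming finds it in polynomial time.

\item A graph with a single end gives a game with a unique Nash equilibrium. So the hardness of computing an exact unique equilibrium, proved in \cite{ggh}, already holds for the games $SG(I+S)$. Approximate equilibria are also treated in \cite{ggh}; we have not considered them.

\item The order of the game in Corollary \ref{cor}(i) is polynomial in the bit size of the data, and the constants in Theorem \ref{th:main} are large. We do not know whether a symmetric game of order $O(m)$ without asymmetric equilibria can be constructed in polynomial time for every Lemke graph. Proposition \ref{prop:obst} shows that, for nondegenerate games, its supports could not be determined by the bases alone.
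\end{enumerate}

\end{document}
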